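\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\chr}{char}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[teo]{Example}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\title{Homology of even Artin kernels by power series expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blasco-Garc\'ia, Cogolludo-Agust\'in and
Mart\'inez-P\'erez that describes the homology of non-resonant Artin kernels of even Artin
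groups of FC-type in characteristic zero. The proof consists in computing one vector space in
two ways, and it also determines the homology in prime characteristic.
\end{abstract}

\maketitle

\section{Introduction}

An Artin group $A_\Gamma$ is defined by a labeled graph $\Gamma$, and one would like to read the
homology of its subgroups from that graph. For the kernel $A^\chi_\Gamma$ of an epimorphism
$\chi:A_\Gamma\to\ZZ$, called an \emph{Artin kernel}, the homology with coefficients in a field
$\KK$ is a module over $\Lambda=\KK[t^{\pm1}]$. In the right-angled case this module was studied by
Papadima and Suciu~\cite{PS} and by Artal Bartolo, Cogolludo-Agust\'in, L\'opez de Medrano and
Matei~\cite{ACLM}, who bounded the size of its Jordan blocks.

Blasco-Garc\'ia, Cogolludo-Agust\'in and Mart\'inez-P\'erez \cite[Theorems 3.9 and 5.7]{BCM}
determined the module for even Artin groups of FC-type, when $\chr\KK=0$ and $\chi$ vanishes on no
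standard generator. Their answer is
\begin{equation}\label{eq:decomp}
H_{k+1}(A^\chi_\Gamma;\KK)\cong\Lambda^{r_k}\oplus
\left(\frac{\Lambda}{(t-1)}\right)^{\rk\partial_{k+1}}\oplus
\bigoplus_{d\in\TT_\Gamma}\bigoplus_{j=1}^{k+2}
\left(\frac{\Lambda}{(\Phi_d^{\,j})}\right)^{n_{k,j}(d)},
\end{equation}
where $r_k$ and $\partial_{k+1}$ are a reduced Betti number and a boundary map of the finite type
flag complex, $\TT_\Gamma$ is an explicit finite set, and $\Phi_d$ is the $d$-th cyclotomic
polynomial. The exponents are given by relative Euler characteristics of the pages of the
\emph{multiplicity spectral sequence} $E_d$ of the flag complex:
\[
\sum_{j\geq s}n_{k,j}(d)=\chi^{\rel}_k(E^s_d).
\]
Their proof obtains the decomposition from the minors of the boundary matrices. It then finds the
exponents through a second spectral sequence with truncated coefficients, an adaptation of an
argument of~\cite{PS}, and the universal coefficient theorem.

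The purpose of this paper is to prove the whole result without these steps. After the substitution
$t=\zeta+\tau$, the chain complex of the kernel becomes the complex $L$ of power series
$\sum x_p\tau^p$ whose coefficient $x_p$ is a simplicial chain of weight at most $p$. We describe one
subquotient of $L/\tau L$ in two ways. Coefficient by coefficient, it is the $s$-th page of the
spectral sequence, by the definition of that page. In a Smith basis of $L$, it counts the cyclic
summands of the homology. Neither the differentials nor the convergence of a spectral sequence are
needed.

The ideas behind this argument have precedents. The embedding of the chain complex in a simplicial
one and the weight filtration are due to Salvetti and Villa~\cite{SV} (see also \cite[\S2.4]{PaS}),
and the substitution is used in~\cite{PS,ACLM}. The complex $L$ is a completed Rees complex, or
persistence complex in the sense of~\cite{ZC}. The subquotient is a page of its Bockstein spectral
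sequence (compare~\cite{Browder}), and such descriptions of the spectral sequence of a filtration are
known; see for instance \cite[\S3.3]{Mladenov}. In terms of persistent homology, the count
\eqref{eq:count} below was proved by Basu and Parida~\cite{BP} with exact couples, and by Yang, Hu and
Wu~\cite{YHW} with a graded normal form of the kind introduced by Barannikov~\cite{Barannikov}. Our
contribution is to reduce the theorem of~\cite{BCM} to this count, and to prove the count directly
from the ordinary Smith normal form. No result of the papers cited so far is used. As in~\cite{BCM},
the starting point is the Salvetti complex, whose boundary formula and asphericity we quote.

In \S\ref{sec:prelim} we fix notation and write down the chain complex. The double computation is
carried out in \S\ref{sec:field}, over an arbitrary field. In \S\ref{sec:main} we specialize to
characteristic zero and obtain the main result, Theorem~\ref{thm:main}. A final example shows that
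the bound $k+2$ in~\eqref{eq:decomp} is attained for every $k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Even Artin groups}
Let $\Gamma=(V,E,\ell)$ be a finite simplicial graph with even labels
$\ell(e)=2\tilde\ell(e)\geq2$. The \emph{even Artin group} of $\Gamma$ is
\[
A_\Gamma=\langle\, g_v,\ v\in V \mid (g_ug_v)^{\tilde\ell(e)}=(g_vg_u)^{\tilde\ell(e)},\
e=\{u,v\}\in E\,\rangle .
\]
Adding the relations $g_v^2=1$ gives a Coxeter group. A set $X\subset V$ is \emph{spherical} if the
subgroup $W_X$ that it generates in this Coxeter group is finite. Spherical sets are cliques. We
assume that $A_\Gamma$ is of \emph{FC-type}, which means that all cliques are spherical.

A triangle with labels $a,b,c$ is spherical only if $\frac1a+\frac1b+\frac1c>1$, so in a spherical set
$X$ the edges with label at least $4$ are pairwise disjoint. We call these edges, and the remaining
single vertices, the \emph{blocks} of $X$. The group $W_X$ is the direct product of the groups of its
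blocks.

\subsection{The finite type flag complex}
The spherical sets form a simplicial complex $\cF$. Let $\KK$ be a field with algebraic closure $\Kb$,
and let $(C_*,\partial)$ be the augmented chain complex of $\cF$ over $\Kb$. It has a basis element
$c_X$ of degree $|X|-1$ for each spherical $X$, including $X=\emptyset$, and
\[
\partial c_X=\sum_{v\in X}\langle X_v|X\rangle\,c_{X_v},\qquad X_v=X\setminus\{v\},
\]
where the signs $\langle X_v|X\rangle$ come from an ordering of $V$. We write $\partial_{k+1}$ for the
map $C_{k+1}\to C_k$ and put $r_k=\dim\tilde H_k(\cF;\KK)$. Using $\Kb$ in place of $\KK$ changes
none of the ranks and dimensions attached to $\cF$ below.

\subsection{Artin kernels and the equivariant complex}
Let $\chi:A_\Gamma\to\ZZ$ be an epimorphism with kernel $A^\chi_\Gamma$. Put $m_v=\chi(g_v)$, and
$m_e=m_u+m_v$ for an edge $e=\{u,v\}$. For spherical $X$ define
\[
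P_X=\prod_{v\in X}(1-t^{m_v})\prod_{e\subset X}q_e\in\Lambda,\qquad\text{where }
q_e=\sum_{i=0}^{\tilde\ell(e)-1}t^{im_e}.
\]
\emph{We assume throughout that every $P_X$ is non-zero.} Such a $\chi$ is called
\emph{$\KK$ non-resonant} in~\cite{BCM}. If $\chr\KK=0$, the condition says that $m_v\neq0$ for all
$v$, and $\chi$ is simply called \emph{non-resonant}.

The Salvetti complex of $A_\Gamma$ has fundamental group $A_\Gamma$ and one cell of dimension $|X|$
for each spherical $X$. We use two published facts about it. First, it is aspherical for groups of
FC-type~\cite{CD}. Second, its cells have lifts $\tilde\sigma_X$ to the universal cover with
\begin{equation}\label{eq:salvetti}
\partial\tilde\sigma_X=\sum_{v\in X}\langle X_v|X\rangle
\sum_{\beta}(-1)^{\operatorname{length}(\beta)}a_\beta\,\tilde\sigma_{X_v}.
\end{equation}
Here $\beta$ runs over the shortest representatives of the cosets in $W_X/W_{X_v}$, and
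$a_\beta\in A_\Gamma$ is spelled by a reduced word for $\beta$; see \cite{Salvetti,DS} and
\cite[\S7]{DL}.

\begin{lem}\label{lem:complex}
Let $C^\chi_*$ be the free $\Lambda$-complex with a basis element $\sigma_X$ of degree $|X|-1$ for each
spherical $X$ and with differential
\[
\partial^\chi\sigma_X=\sum_{v\in X}\langle X_v|X\rangle\,\frac{P_X}{P_{X_v}}\,\sigma_{X_v}.
\]
Then $H_{k+1}(A^\chi_\Gamma;\KK)\cong H_k(C^\chi_*)$ as $\Lambda$-modules.
\end{lem}

\begin{proof}
The infinite cyclic cover defined by $\chi$ is a $K(A^\chi_\Gamma,1)$, and its boundary map is
\eqref{eq:salvetti} with $t^{\chi(a_\beta)}$ in place of $a_\beta$. If $v$ is a block of $X$, the
representatives $\beta$ are $1$ and $g_v$, and the inner sum is $1-t^{m_v}$. If $v$ lies in a block
$e=\{u,v\}$, they are the alternating words $1,g_v,g_ug_v,\dots$ of length less than $\ell(e)$, and the
sum is $(1-t^{m_v})q_e$. Since edges with label $2$ have $q_e=1$, the sum equals $P_X/P_{X_v}$ in both
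cases.
\end{proof}

\subsection{The multiplicity spectral sequence}\label{sec:ss}
Fix $\zeta\in\Kb^\times$. The \emph{weight} $w(X)$ of a spherical set is the multiplicity of $\zeta$ as
a root of $P_X$. Let $F_p\subset C_*$ be spanned by the $c_X$ with $w(X)\leq p$, so that $F_p=0$ for
$p<0$. This is a subcomplex, because $P_{X_v}$ divides $P_X$.

The \emph{multiplicity spectral sequence} at $\zeta$ is the spectral sequence of this filtration. By
definition \cite[5.4.6]{Weibel}, its pages for $s\geq1$ are $E^s_p=Z^s_p/B^s_p$, where $Z^s_p$ and
$B^s_p$ are the respective images in $F_p/F_{p-1}$ of
\begin{equation}\label{eq:pages}
\{x\in F_p\mid \partial x\in F_{p-s}\}\qquad\text{and}\qquad
\{x\in F_p\mid x\in\partial F_{p+s-1}\}.
\end{equation}
The part of $E^s_p$ in chain degree $k$ is denoted by $E^s_{p,k-p}$. We put
\[
h^s_k=\sum_{p\geq0}\dim E^s_{p,k-p},\qquad
\chi^{\rel}_k(E^s)=\sum_{q=0}^k(-1)^{k-q}(h^s_q-h^\infty_q),
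\]
where $h^\infty_q$ is the value of $h^s_q$ for large $s$.

\section{On the homology with coefficients in an arbitrary field}\label{sec:field}

\subsection{Expansion at a point}
Keep $\zeta$ fixed, and make $R=\Kb[[\tau]]$ a $\Lambda$-algebra by $t\mapsto\zeta+\tau$. It is
torsion-free over the principal ideal domain $\Lambda$, hence flat.

\begin{lem}\label{lem:L}
The complex $C^\chi_*\otimes_\Lambda R$ is isomorphic to
\[
L=\Bigl\{\sum_{p\geq0}x_p\tau^p \Bigm| x_p\in F_p\Bigr\}\subset C_*[[\tau]],
\]
where $\partial$ acts on each coefficient. Hence
$H_{k+1}(A^\chi_\Gamma;\KK)\otimes_\Lambda R\cong H_k(L)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:complex}, $\sigma_X\mapsto P_Xc_X$ defines an injective chain map into
$C_*[[\tau]]$. Since $P_X$ is $\tau^{w(X)}$ times a unit of $R$, the image is
$\bigoplus_X\tau^{w(X)}R\,c_X=L$. The last assertion follows by flatness.
\end{proof}

\subsection{Counting the cyclic summands}
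Let $n_{k,j}$, for $j\geq1$, be the number of summands $R/(\tau^j)$ in a cyclic decomposition of
$H_k(L)$.

\begin{prop}\label{prop:count}
The module $H_k(L)$ has rank $r_k$, and for every $s\geq1$
\begin{equation}\label{eq:count}
h^s_k=r_k+\sum_{j\geq s}n_{k,j}+\sum_{j\geq s}n_{k-1,j}.
\end{equation}
If $N\geq0$ and all $(k+1)$-simplices have weight at most $N$, then $n_{k,j}=0$ for $j>N$.
\end{prop}

\begin{proof}
The cycles are a direct summand of $L_k$, since the quotient embeds in the free module $L_{k-1}$.
Choose a complement in each degree, and put the injective map from the complement in degree $k+1$ to
the cycles of degree $k$ in Smith normal form. This gives an $R$-basis $\{a_l,b_i,c_i\}$ of $L$, each
element lying in a single degree, with
\[
\partial a_l=\partial b_i=0,\qquad \partial c_i=\tau^{j_i}b_i,\qquad j_i\geq0 .
\]
Each $a_l$ contributes $R$ to the homology, and each $b_i$ contributes $R/(\tau^{j_i})$. Inverting
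$\tau$ turns $L$ into $C_*\otimes\Kb((\tau))$, so exactly $r_k$ of the $a_l$ have degree $k$.

Let $Z^s$ and $B^s$ be the respective images in $L/\tau L$ of
\begin{equation}\label{eq:ZB}
\{x\in L\mid\partial x\in\tau^sL\}\qquad\text{and}\qquad
\{x\in L\mid\tau^{s-1}x\in\partial L\}.
\end{equation}
We compute them twice.

\emph{By coefficients.} A series belongs to $\tau^sL$ if and only if its $p$-th coefficient lies in
$F_{p-s}$ for all $p$. It belongs to $\partial L$ if and only if its $p$-th coefficient lies in
$\partial F_p$ for all $p$. So the conditions \eqref{eq:ZB} on $\sum x_p\tau^p$ are the conditions
\eqref{eq:pages} on each $x_p$, and
\[
L/\tau L=\bigoplus_pF_p/F_{p-1},\qquad Z^s=\bigoplus_pZ^s_p,\qquad B^s=\bigoplus_pB^s_p .
\]
Thus $Z^s/B^s$ has dimension $h^s_k$ in degree $k$.

\emph{In the Smith basis.} The classes of the basis elements form a $\Kb$-basis of $L/\tau L$. The
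subspace $Z^s$ is spanned by all the $a_l$, all the $b_i$, and the $c_i$ with $j_i\geq s$. The subspace
$B^s$ is spanned by the $b_i$ with $j_i<s$. Thus $Z^s/B^s$ has a basis consisting of the $a_l$ and of
the $b_i$ and $c_i$ with $j_i\geq s$. Counting those of degree $k$ gives the three terms
of~\eqref{eq:count}.

Finally, suppose that $F_N$ contains $C_{k+1}$. By the first description, the degree $k$ part of $B^s$
is the same for all $s>N$. By the second, no $b_i$ of degree $k$ has $j_i>N$.
\end{proof}

\subsection{The module structure}
If $m_e=0$ then $q_e$ is a constant, and otherwise
\begin{equation}\label{eq:q}
q_e=\frac{1-t^{\tilde\ell(e)m_e}}{1-t^{m_e}} .
\end{equation}
For $m\neq0$, the multiplicity of $\zeta$ as a root of $1-t^m$ is zero if $\zeta^m\neq1$, and equals
that of $1$ if $\zeta^m=1$. So all weights vanish unless $\zeta$ is a root of unity, and in that case
they depend only on its order $d$. The same is then true of $L$ and of the spectral sequence, and we
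write $w_d$, $n_{k,j}(d)$, $E^s_d$ and $h^s_{d,k}$.

\begin{teo}\label{thm:field}
For any field $\KK$ and any $\KK$ non-resonant epimorphism $\chi$,
\[
H_{k+1}(A^\chi_\Gamma;\KK)\cong\Lambda^{r_k}\oplus\bigoplus_{d}\bigoplus_{j\geq1}
\left(\frac{\Lambda}{(\Phi_d^{\,j})}\right)^{n_{k,j}(d)},
\]
where $d$ runs over the positive integers that are non-zero in $\KK$.
\end{teo}

\begin{proof}
Decompose the module into copies of $\Lambda$ and modules $\Lambda/(\pi^j)$ with $\pi$ irreducible,
and apply Lemma~\ref{lem:L} and Proposition~\ref{prop:count}. The rank is $r_k$. A summand
$\Lambda/(\pi^j)$ survives tensoring with $R$ exactly when $\pi(\zeta)=0$. If $\zeta$ is not a root of
unity, the proposition with $N=0$ shows that there is no such summand. If $\zeta$ has order $d$, it is
a simple root of $\Phi_d$, so $\Lambda/(\pi^j)$ becomes $R/(\tau^j)$. Therefore $\Lambda/(\pi^j)$
occurs $n_{k,j}(d)$ times for every irreducible factor $\pi$ of $\Phi_d$. Since $\Phi_d$ is
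squarefree, the Chinese remainder theorem collects these summands as stated.
\end{proof}

\begin{obs}
In \cite[Theorem 3.9]{BCM} the $(t-1)$-summand of~\eqref{eq:decomp} is asserted in every
characteristic, but it requires a hypothesis on $\KK$. Let $\Gamma$ be one edge with label $4$, let
$m_u=m_v=1$, and let $\chr\KK=2$. Then $\chi$ is $\KK$ non-resonant and $\rk\partial_1=1$, while
Lemma~\ref{lem:complex} gives
\[
H_1(A^\chi_\Gamma;\KK)\cong\Lambda/\bigl((1-t)(1+t^2)\bigr)=\Lambda/\bigl((t-1)^3\bigr),
\]
which is indecomposable. Theorem~\ref{thm:field} and formula~\eqref{eq:count} give the correct
statement in prime characteristic.
\end{obs}

\section{Torsion in characteristic zero}\label{sec:main}

\subsection{The weights}
From now on $\chr\KK=0$. Let $\TT_\Gamma$ be the finite set of integers $d>1$ such that either
$d\mid m_v$ for some vertex $v$, or $d\mid\tilde\ell(e)m_e$ and $d\nmid m_e$ for some edge $e$.

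\begin{lem}\label{lem:weights}
For every spherical $X$ one has $w_d(X)\leq|X|$. Moreover, $w_1(X)=|X|$, and $w_d(X)=0$ if
$d\notin\TT_\Gamma\cup\{1\}$.
\end{lem}

\begin{proof}
For $m\neq0$ the roots of $1-t^m$ are simple, so \eqref{eq:q} gives
\[
w_d(X)=\#\{v\in X : d\mid m_v\}+
\#\{e\subset X : d\mid\tilde\ell(e)m_e,\ d\nmid m_e\}.
\]
This proves the last two claims. The edges counted in the second term have $\tilde\ell(e)>1$, so they
are pairwise disjoint. Since $d\nmid m_e$, each of them has an endpoint that is not counted in the
first term. Hence the total is at most $|X|$.
\end{proof}

\subsection{The main theorem}

\begin{teo}[{\cite[Theorems 3.9 and 5.7]{BCM}}]\label{thm:main}
Let $A_\Gamma$ be an even Artin group of FC-type, $\chi:A_\Gamma\to\ZZ$ a non-resonant epimorphism, and
$\KK$ a field of characteristic zero. For every $k\geq0$ the module $H_{k+1}(A^\chi_\Gamma;\KK)$ has
the form~\eqref{eq:decomp}. In particular, the Jordan blocks of $t$ on its torsion submodule have size
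at most $k+2$. For $d\in\TT_\Gamma$ and $s\geq1$,
\begin{equation}\label{eq:main1}
r_k+\sum_{j\geq s}n_{k,j}(d)=h^s_{d,k}-\sum_{j\geq s}n_{k-1,j}(d),
\end{equation}
where $n_{-1,j}(d)=0$, and
\begin{equation}\label{eq:main2}
\sum_{j\geq s}n_{k,j}(d)=\chi^{\rel}_k(E^s_d).
\end{equation}
Consequently the $\Phi_d$-primary part is determined by
$n_{k,j}(d)=\chi^{\rel}_k(E^j_d)-\chi^{\rel}_k(E^{j+1}_d)$.
\end{teo}

\begin{proof}
Start from Theorem~\ref{thm:field}. A $(k+1)$-simplex has $k+2$ vertices, so Lemma~\ref{lem:weights}
and the last assertion of Proposition~\ref{prop:count} show that $n_{k,j}(d)=0$ if $j>k+2$ or
$d\notin\TT_\Gamma\cup\{1\}$. For $d=1$, the matrix of $L_{k+1}\to L_k$ in the bases $\tau^{|X|}c_X$ is
$\tau$ times the constant matrix of $\partial_{k+1}$. Its non-zero invariant factors are therefore
$\rk\partial_{k+1}$ copies of $\tau$. This proves~\eqref{eq:decomp}. The Jordan blocks of $t$ on
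$\Lambda/(\Phi_d^{\,j})$ have size $j$, which gives the bound.

Now let $d\in\TT_\Gamma$. Since $H_0(A^\chi_\Gamma;\KK)=\Lambda/(t-1)$, we have $n_{-1,j}(d)=0$.
Equation \eqref{eq:main1} is~\eqref{eq:count}. Taking $s$ large in it gives $h^\infty_{d,q}=r_q$, so
\[
h^s_{d,q}-h^\infty_{d,q}=\sum_{j\geq s}n_{q,j}(d)+\sum_{j\geq s}n_{q-1,j}(d).
\]
The alternating sum over $0\leq q\leq k$ telescopes to~\eqref{eq:main2}.
\end{proof}

\begin{obs}
The graph $\Gamma$ need not be connected, and the FC condition was used only to know that the
Salvetti complex is aspherical. The proof thus applies to every even Artin group satisfying the
$K(\pi,1)$-conjecture. A proof of that conjecture in general has been announced in~\cite{OpenAI}; we do
not rely on it.
\end{obs}

\begin{exam}
The bound $k+2$ is attained for $k=0$ in \cite[Example 5.8]{BCM}. For any $k\geq0$, let $\cF$ be the
second barycentric subdivision of a $(k+1)$-simplex. This is a flag complex, and we take $\Gamma$ to be
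its $1$-skeleton with all labels $2$. Put $m_v=1$ on the boundary vertices and $m_v=2$ on the interior
ones. Then $w_2(X)$ is the number of interior vertices of $X$, and the $(k+1)$-simplices containing the
barycenter have weight $k+2$.

Let $c\in C_{k+1}$ be the fundamental chain of the ball $\cF$. The cycle $\partial c$ is supported on
the boundary, so it lies in $F_0\subset L$. Since $\partial_{k+1}$ is injective,
$\tau^j\partial c\in\partial L$ if and only if $\tau^jc\in L$, that is, if and only if $j\geq k+2$.
Hence $H_{k+1}(A^\chi_\Gamma;\KK)$ has a Jordan block of size $k+2$ with eigenvalue $-1$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{ACLM}
E.~Artal Bartolo, J.I. Cogolludo-Agust\'in, S.~L\'opez de Medrano, and D.~Matei,
\emph{Module structure of the homology of right-angled Artin kernels},
Algebr. Geom. Topol. \textbf{22} (2022), no.~6, 2775--2803.

\bibitem{Barannikov}
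S.A. Barannikov, \emph{The framed Morse complex and its invariants},
Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem{BP}
S.~Basu and L.~Parida, \emph{Spectral sequences, exact couples and persistent homology of
filtrations}, Expo. Math. \textbf{35} (2017), 119--132.

\bibitem{BCM}
R.~Blasco-Garc\'ia, J.I. Cogolludo-Agust\'in, and C.~Mart\'inez-P\'erez,
\emph{Homology of even Artin kernels}, Algebr. Geom. Topol. \textbf{22} (2022), no.~1.
Statements and numbering are quoted from the preprint arXiv:2102.11817.

\bibitem{Browder}
W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. (2) \textbf{74} (1961), 24--51.

\bibitem{CD}
R.~Charney and M.W. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to
infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995), no.~3, 597--627.

\bibitem{DL}
M.W. Davis and I.J. Leary, \emph{The $\ell^2$-cohomology of Artin groups},
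J. London Math. Soc. (2) \textbf{68} (2003), 493--510.

\bibitem{DS}
C.~De Concini and M.~Salvetti, \emph{Cohomology of Artin groups},
Math. Res. Lett. \textbf{3} (1996), 293--297.

\bibitem{Mladenov}
B.~Mladenov, \emph{Deformations of cohomology classes and spectral sequences},
preprint arXiv:2610.32593 (2026).

\bibitem{OpenAI}
OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture},
preprint (2026), \texttt{github.com/openai/math}.

\bibitem{PaS}
G.~Paolini and M.~Salvetti, \emph{Weighted sheaves and homology of Artin groups},
Algebr. Geom. Topol. \textbf{18} (2018), 3943--4000.

\bibitem{PS}
S.~Papadima and A.I. Suciu, \emph{Toric complexes and Artin kernels},
Adv. Math. \textbf{220} (2009), no.~2, 441--477.

\bibitem{Salvetti}
M.~Salvetti, \emph{The homotopy type of Artin groups},
Math. Res. Lett. \textbf{1} (1994), 565--577.

\bibitem{SV}
M.~Salvetti and A.~Villa, \emph{Combinatorial methods for the twisted cohomology of Artin groups},
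Math. Res. Lett. \textbf{20} (2013), no.~6, 1157--1175.

\bibitem{Weibel}
C.A. Weibel, \emph{An introduction to homological algebra},
Cambridge Stud. Adv. Math., vol.~38, Cambridge University Press, 1994.

\bibitem{YHW}
P.~Yang, Y.~Hu, and H.~Wu, \emph{Decomposition of persistent homology and spectral sequences},
preprint arXiv:2403.06078 (2024).

\bibitem{ZC}
A.~Zomorodian and G.~Carlsson, \emph{Computing persistent homology},
Discrete Comput. Geom. \textbf{33} (2005), 249--274.

\end{thebibliography}

\end{document}
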